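# Partial-Order Reduction for Liveness Without the Cycle Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial-order reduction preserves safety properties under a mild condition on the terminal components of the reduced state space. For liveness, the standard methods have relied for over thirty years on a much stronger condition on all cycles, and an essentially better condition has been considered unlikely. We show that the cycle condition can be dropped. For each action, take a safety-preserving reduction in which that action is also visible. The union of these reductions is stutter-trace equivalent to the full state space. A refinement of this result contains the classical theorem as a special case, and the method works on the fly with any stutter-invariant Büchi automaton. The gain can be exponential. For $n$ dining philosophers, one of whom is observed, every stubborn set reduction that obeys the cycle condition has $2^{\Omega(n)}$ states, whereas ours has $O(n^5)$. Finally, we prove that the additional visible action cannot be avoided, and give corresponding lower bounds under fairness assumptions.

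## 1. Introduction

Partial-order reduction (POR) makes model checking of concurrent systems cheaper by exploring only some of the enabled actions in each state. Its classical forms are stubborn sets [Val91], ample sets [Pel93] and persistent sets [God96]. All of them face the *ignoring problem*: the search may circle through one part of the system and postpone a relevant action for ever.

For safety properties there is a cheap remedy. It suffices that no relevant action is ignored in a terminal strongly connected component of the reduced state space [Val91]. For liveness, and hence for LTL without the next operator (LTL$_{-X}$), the standard remedy is the *cycle condition* **L**, which forbids ignoring on any cycle [Val92]. This condition can destroy much of the reduction, and a line of work searches for good places to enforce it [EP10, DKPR16]. Valmari saw "little hope" of an essentially better condition for the full class of linear-time liveness properties [Val15]. When Neele, Valmari and Willemse repaired the LTL$_{-X}$ preservation theorem, they kept **L** as about the best condition available [NVW21].

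In this paper, we show that **L** is not needed. The idea is to use several reductions instead of one. Every infinite path repeats some action $t$ infinitely often. If $t$ is declared visible, the visible behaviour of the path is the limit of its finite prefixes, and finite prefixes are what a safety reduction preserves. We obtain the following results.

- LTL$_{-X}$ model checking reduces to at most $|\mathit{Act}|$ safety reductions, each with one additional visible action (Theorem 4.2). A more flexible form subsumes every reduction that the classical conditions allow (Theorem 4.5).
- The method can be applied on the fly, to any stutter-invariant Büchi automaton (Theorem 4.6).
- On the dining philosophers, **L** forces exponentially many states, however the stubborn sets are chosen. Our method needs polynomially many (Theorems 5.1 and 5.2).
- One additional visible action is the least possible. Without it, there is an unconditional exponential gap between safety and liveness, and model checking is coNP-hard even when a safety reduction is given (Theorem 6.2).

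Section 2 recalls transition systems and stubborn sets. Section 3 treats safety reductions, and Section 4 contains the main theorems. Section 5 analyses the dining philosophers. Section 6 proves that the additional action is necessary and considers fairness. We discuss related work in Section 7 and conclude in Section 8.

## 2. Preliminaries

### 2.1. Transition Systems and Observations

We fix a set $\mathit{AP}$ of atomic propositions and a finite, non-empty set $\mathit{Act}$ of actions. A *labelled state transition system* (LSTS) is a tuple $\mathit{TS}=(S,\to,\hat s,L)$ with ${\to}\subseteq S\times \mathit{Act}\times S$, initial state $\hat s\in S$ and labelling $L:S\to 2^{\mathit{AP}}$. It may be infinite and non-deterministic. An action is *deterministic* if it leads from each state to at most one successor. A *deadlock* is a state without enabled actions.

A path is *initial* if it starts in $\hat s$, and *complete* if it is infinite or ends in a deadlock. A *cycle* is a non-empty finite path that ends where it starts. The *trace* of a path is its sequence of state labels. Collapsing each maximal block of equal labels into one label gives its *no-stutter trace*.

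Two paths are *stutter equivalent* if both are finite or both are infinite, and their no-stutter traces agree. Two LSTSs are *stutter-trace equivalent* if every complete initial path of either has a stutter equivalent complete initial path in the other. Such LSTSs satisfy the same LTL$_{-X}$ formulae.

A set $W\subseteq \mathit{Act}$ is a *visibility set* if every transition with an action outside $W$ leaves the label unchanged. Once $W$ is chosen, its members are *visible* and the other actions are *invisible*. We assume that $\mathit{TS}$ comes with a visibility set $\mathit{Vis}$. Every superset of $\mathit{Vis}$ is a visibility set too.

**Definition 2.1.** Let $\pi=s_0\xrightarrow{a_1}s_1\xrightarrow{a_2}\cdots$ be a path, and let $i_1<i_2<\cdots$ be the positions of its visible actions. The *observation* of $\pi$ is
$$L(s_0)\,(a_{i_1},L(s_{i_1}))\,(a_{i_2},L(s_{i_2}))\cdots .$$

Paths with the same observation have the same no-stutter trace.

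### 2.2. Stubborn Sets

A *reduction function* is a map $r:S\to 2^{\mathit{Act}}$. The *reduced LSTS* $\mathit{TS}_r$, with state set $S_r$, is the part of $\mathit{TS}$ that is reached from $\hat s$ by taking, in each state $s$, the transitions whose action is in $r(s)$. Throughout, reduced LSTSs are assumed to be finite.

An action $\kappa\in r(s)$ is a *key action* in $s$ if it is enabled at the end of every finite path from $s$ that uses no action of $r(s)$. This includes the empty path. The following conditions, taken from [NVW21], are imposed on the states $s\in S_r$.

- **D1** If $s=s_0\xrightarrow{a_1}\cdots\xrightarrow{a_m}s_m\xrightarrow{b}s_m'$ with $b\in r(s)$ and $a_1,\dots,a_m\notin r(s)$, then there is a path $s\xrightarrow{b}s_0'\xrightarrow{a_1}\cdots\xrightarrow{a_m}s_m'$.
- **D1′** Condition **D1** holds, and for invisible $b$ the new path can be chosen such that $s_i\xrightarrow{b}s_i'$ for all $i$.
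- **D2w** Unless $s$ is a deadlock, $r(s)$ contains a key action.
- **D2** All enabled actions of $r(s)$ are key actions.
- **V** If some enabled action of $r(s)$ is visible, then all visible actions are in $r(s)$.
- **I** If some invisible action is enabled in $s$, then some key action of $r(s)$ is invisible.
- **L** For each visible $a$, each cycle of $\mathit{TS}_r$ passes through a state $s$ with $a\in r(s)$.

The classical theorem, in its corrected form, is the following. It will be a special case of Theorem 4.5.

**Theorem 2.2** ([NVW21, Section 5]). *If $r$ satisfies **D1′**, **D2w**, **V**, **I** and **L**, then $\mathit{TS}_r$ is stutter-trace equivalent to $\mathit{TS}$.*

## 3. Reductions for Safety

The results of this section are known in substance [Val91, VH17]. We prove them because we need them for observations and for non-deterministic systems, and because Section 4.2 inspects the construction.

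### 3.1. Condition S

Condition **S** asks only that an ignored action *can* be attended to by following key actions.

- **S** For each visible $a$ there is a function $h_a:S_r\to\mathbb N$ with the following property. Every $s\in S_r$ that is not a deadlock and satisfies $a\notin r(s)$ has a key action $\kappa$ such that $h_a(s')<h_a(s)$ whenever $s\xrightarrow{\kappa}s'$.

**Definition 3.1.** A *safety reduction for $W$* is a reduction function that satisfies **D1′**, **D2w**, **V** and **S** with respect to the visibility set $W$.

**Lemma 3.2.** *Assume **D2w**. Then **S** holds in each of the following cases.*

1. *Condition **L** holds.*
2. *Conditions **D2** and **V** hold, invisible actions are deterministic, and each terminal strongly connected component of $\mathit{TS}_r$ is a deadlock or contains, for each visible $a$, a state $s$ with $a\in r(s)$.*

*Proof.* (1) The states with $a\notin r(s)$ induce an acyclic subgraph of $\mathit{TS}_r$. Let $h_a(s)$ be the largest number of states on a path of this subgraph from $s$, and let $h_a(s)=0$ if $a\in r(s)$. Every transition of $\mathit{TS}_r$ from a state with $a\notin r(s)$ decreases $h_a$, and **D2w** supplies a key action.

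(2) Let $h_a(s)$ be the distance in $\mathit{TS}_r$ from $s$ to the set of deadlocks and states $s'$ with $a\in r(s')$. It is finite by assumption. If it is positive, consider the first action of a shortest path. This action is key by **D2**. It is invisible by **V**, and therefore deterministic. ∎

Case (2) is the usual terminal component condition. It can be enforced with Tarjan's algorithm while $\mathit{TS}_r$ is being built [Val91, VH17].

### 3.2. Replaying Paths

Assume **D1′**, **D2w** and **V**. Let $s\in S_r$ and let $w$ be a finite path of $\mathit{TS}$ from $s$. We define two kinds of *step*. Each produces a transition of $\mathit{TS}_r$ from $s$ to some $s'$, and a path $w'$ of $\mathit{TS}$ from $s'$.

- *Shift.* If $w$ contains an action of $r(s)$, apply **D1′** to the first such occurrence. The path $w'$ has the actions of $w$ without this occurrence, and it ends in the same state as $w$.
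- *Insertion.* If $w$ contains no action of $r(s)$ and $\kappa$ is an invisible key action, extend $w$ by a $\kappa$-transition and then shift. The path $w'$ has the same actions as $w$.

**Lemma 3.3.** *In either step, the transition from $s$ to $s'$ followed by $w'$ has the same observation as $w$. A visible action is shifted only if it is the first visible action of $w$.*

*Proof.* Consider a shift of $b$ over $a_1,\dots,a_m$, in the notation of **D1**. If $b$ is invisible, the transitions $s_i\xrightarrow{b}s_i'$ give $L(s_i)=L(s_i')$ for $0\le i\le m$, so the observation is unchanged.

If $b$ is visible, it is enabled in $s$ by **D1**. By **V**, the actions $a_1,\dots,a_m$ are then invisible. Hence $L(s_0')=L(s_m')$, and both paths have the observation $L(s)\,(b,L(s_m'))$ up to the state $s'_m$. From there on they coincide.

An insertion appends an invisible action, which does not change the observation, and then performs a shift. ∎

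**Lemma 3.4.** *Assume **D1′**, **D2w** and **V**. Every deadlock of $\mathit{TS}_r$ is a deadlock of $\mathit{TS}$. If $w$ is a path from $s\in S_r$ to a deadlock, then $\mathit{TS}_r$ has a path from $s$ to that deadlock with the same observation.*

*Proof.* The first claim follows from **D2w**. If $w$ is non-empty, then $s$ has a key action, and this action is disabled at the end of $w$. So $w$ contains an action of $r(s)$, and we can shift. The second claim follows by induction on the length of $w$, using Lemma 3.3. ∎

Now let $r$ be a safety reduction. Suppose that $w$ contains a visible action, and let $a$ be the last one. The *replay* of $w$ repeats the following as long as the current path contains a visible action:

> Shift if possible. Otherwise, insert the key action that **S** provides for $a$.

If $w$ contains no visible action, the replay has no steps.

**Lemma 3.5.** *The replay is well defined and terminates. It yields a path $\rho$ of $\mathit{TS}_r$ from $s$ with the same observation as $w$, and a path $w^*$ of invisible actions that starts at the end of $\rho$.*

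*Proof.* Visible actions are shifted in their original order, so $a$ stays in the current path until the final step. Suppose that no shift is possible in the current state $s$. Then $a\notin r(s)$ and $s$ is not a deadlock, so **S** provides a key action. It is invisible by **V**.

A shift shortens the current path. An insertion keeps its length and decreases $h_a$. So the replay terminates, and Lemma 3.3 gives the claim about observations. ∎

**Lemma 3.6.** *Let $r$ be a safety reduction. For every initial path of $\mathit{TS}$ with infinitely many visible actions, $\mathit{TS}_r$ has an initial path with the same observation.*

*Proof.* Let $o_j$ be the prefix of the observation that contains $j$ visible actions. Let $Y_j$ be the set of last states of the finite initial paths of $\mathit{TS}_r$ with observation $o_j$. Each $Y_j$ is finite, and it is non-empty by Lemma 3.5.

Every state of $Y_{j+1}$ is reached from a state of $Y_j$ by a path of $\mathit{TS}_r$ with exactly one visible transition, which yields the last entry of $o_{j+1}$. By König's lemma there is an infinite chain of such paths, starting in $Y_0$. The first state of the chain is reached from $\hat s$ by invisible transitions of $\mathit{TS}_r$. Concatenating all these paths proves the claim. ∎

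## 4. Dropping the Cycle Condition

### 4.1. One Action at a Time

A single safety reduction can lose paths that eventually perform only invisible actions.

**Example 4.1.** Consider two independent processes. The first can repeat an invisible action $t$, or leave its loop for good with an invisible action $b$. The second can perform one action $a$, which changes the label. Choose $r(\hat s)=\{t,b\}$, and $r(s)=\mathit{Act}$ elsewhere. This is a safety reduction for $\{a\}$. Its complete initial paths are $t^\omega$ and $t^jba$ for $j\ge0$, and none of them is stutter equivalent to $at^\omega$. If $t$ is declared visible, **V** rules out this choice of $r(\hat s)$.

The observation at the end of the example is general, and it suffices to make one action visible at a time.

Given reduction functions $r_t$ for $t\in \mathit{Act}$, let $\mathit{TS}_\cup$ consist of all states and transitions that occur in some $\mathit{TS}_{r_t}$. This is itself a reduced LSTS, for the function that maps $s$ to the union of those $r_t(s)$ with $s\in S_{r_t}$.

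**Theorem 4.2.** *For each $t\in \mathit{Act}$, let $r_t$ be a safety reduction for $\mathit{Vis}\cup\{t\}$. Then $\mathit{TS}_\cup$ is stutter-trace equivalent to $\mathit{TS}$.*

*Proof.* Every path of $\mathit{TS}_\cup$ is a path of $\mathit{TS}$. A deadlock of $\mathit{TS}_\cup$ is a deadlock of some $\mathit{TS}_{r_t}$, and so of $\mathit{TS}$ by Lemma 3.4. Hence complete paths of $\mathit{TS}_\cup$ are complete in $\mathit{TS}$.

Conversely, let $\pi$ be a complete initial path of $\mathit{TS}$. If $\pi$ is finite, apply Lemma 3.4 to any $r_t$. If $\pi$ is infinite, some action $t$ occurs in it infinitely often, because $\mathit{Act}$ is finite. This action is visible for $r_t$. By Lemma 3.6, $\mathit{TS}_{r_t}$ has an initial path with the same observation. That path is infinite, so it is stutter equivalent to $\pi$. ∎

Neither **L** nor **I** is used. Writing $\sigma(W)$ for the least number of states of a safety reduction for $W$, we obtain a stutter-trace equivalent reduced LSTS with at most
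$$\sum_{t\in \mathit{Act}}\sigma(\mathit{Vis}\cup\{t\})$$
states.

The proof shows that $t$ may be restricted to any non-empty set of actions that every infinite initial path meets infinitely often. All $t\in \mathit{Vis}$ can share one reduction.

For an important class of models, no condition against ignoring remains at all. The corresponding fact for safety is due to Valmari [Val15].

**Corollary 4.3.** *Let $\mathit{TS}$ be deterministic, and suppose that a deadlock can be reached from every reachable state. If each $r_t$ satisfies **D1′**, **D2w**, **D2** and **V** for $\mathit{Vis}\cup\{t\}$, then $\mathit{TS}_\cup$ is stutter-trace equivalent to $\mathit{TS}$.*

*Proof.* By Lemma 3.4, every terminal component of $\mathit{TS}_{r_t}$ is a deadlock. So **S** holds by Lemma 3.2(2), and Theorem 4.2 applies. ∎

### 4.2. Weakening Condition L

Declaring $t$ visible invokes **V** at every occurrence of $t$, which could be more costly than **L** in a particular system. We therefore give an alternative that is never more demanding than **L**. It restricts attention to the cycles through $t$.

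- **L$_t$** For each visible $a$, each cycle of $\mathit{TS}_r$ that contains a $t$-transition passes through a state $s$ with $a\in r(s)$.

**Lemma 4.4.** *Let $r$ be a safety reduction that satisfies **I** and **L$_t$**. For every initial path $\pi$ of $\mathit{TS}$ in which $t$ occurs infinitely often, $\mathit{TS}_r$ has an infinite initial path with the same observation.*

*Proof.* By Lemma 3.6 we may assume that $\pi$ has finitely many visible actions. Let $u$ be a finite prefix of $\pi$ that contains them all. Let $m$ be the length of $u$, and let $K=|S_r|$. Extend $u$ to a prefix $w$ of $\pi$ with $(m+1)K$ further occurrences of $t$. Replay $w$ to obtain $\rho$ and $w^*$.

We first show that $w^*$ has length at least $K$. This is clear if $w$ has no visible action. Otherwise, let $a$ be its last visible action. Call a step *early* if it shifts an occurrence that stems from $u$. There are at most $m$ early steps, and the final step is one of them. So the other steps form at most $m$ blocks of consecutive steps.

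Each step in a block starts in a state $s$ with $a\notin r(s)$. Indeed, if $a\in r(s)$, the step shifts the pending occurrence of $a$ or an earlier occurrence, and so it is early.

If a block contained more than $K$ shifts of $t$, two of them would start in the same state. The steps from the first up to the second would form a cycle of $\mathit{TS}_r$ that violates **L$_t$**. Thus the blocks remove at most $mK$ of the further occurrences of $t$, and at least $K$ remain in $w^*$.

Now perform $K$ more steps on $w^*$. Shift if possible, and otherwise insert an invisible key action. Each step shortens the current path by at most one, so this path is non-empty before each step. Its first action is enabled and invisible, so **I** provides the key action when it is needed.

This gives a path of $K$ invisible transitions in $\mathit{TS}_r$ from the end of $\rho$. It repeats a state, so $\rho$ can be continued for ever by invisible transitions. The resulting path has the observation of $w$, which is that of $\pi$. ∎

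**Theorem 4.5.** *Suppose that, for each $t\in \mathit{Act}$, the function $r_t$ is either*

1. *a safety reduction for $\mathit{Vis}\cup\{t\}$, or*
2. *a safety reduction for $\mathit{Vis}$ that satisfies **I** and **L$_t$**.*

*Then $\mathit{TS}_\cup$ is stutter-trace equivalent to $\mathit{TS}$.*

*Proof.* Repeat the proof of Theorem 4.2, using Lemma 4.4 instead of Lemma 3.6 in case (2). ∎

Condition **L** implies every **L$_t$**, and it implies **S** by Lemma 3.2(1). So Theorem 2.2 is the special case in which all $r_t$ are equal. In particular, the smallest reduction allowed by Theorem 4.5 is never larger than the smallest one allowed by the classical conditions.

### 4.3. On-the-Fly Model Checking

Model checkers usually reduce the product of the system with a Büchi automaton. Siegel showed that the classical algorithm for this is unsound for some stutter-invariant automata [Sie19]. Our method needs no restriction on the shape of the automaton, provided that the automaton moves only on visible transitions.

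Let $A=(Q,q_0,\delta,F)$ be a Büchi automaton over $2^{\mathit{AP}}$. We assume that it is *stutter invariant*: acceptance of an infinite word depends only on its no-stutter trace. By adding a rejecting sink, we may assume that $\delta(q,l)\ne\emptyset$ for all $q$ and $l$.

The *product for $W$* has states $(s,q)$, labelled with $L(s)$ and $q$, and initial state $(\hat s,q_0)$. A transition $s\xrightarrow{a}s'$ of $\mathit{TS}$ gives
$$(s,q)\xrightarrow{a}(s',q)\ \text{ if } a\notin W,\qquad (s,q)\xrightarrow{a}(s',q')\ \text{ if } a\in W \text{ and } q'\in\delta(q,L(s)).$$
Thus $W$ is a visibility set of the product.

**Theorem 4.6.** *For each $t\in \mathit{Act}$, let $r_t$ be a reduction function on the product for $W=\mathit{Vis}\cup\{t\}$. Assume that each set $r_t(s,q)$ satisfies **D1′**, **D2w** and **V** for $W$ in the state $s$ of $\mathit{TS}$, and that the reduced product satisfies **S**. Then the following are equivalent.*

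1. *$A$ accepts the trace of some infinite initial path of $\mathit{TS}$.*
2. *In some reduced product, a visible transition into $S\times F$ lies on a cycle.*

*Proof.* We first check that $r_t$ is a safety reduction of the product. The states $(s,q)$ and $s$ enable the same actions, and paths of the product project to paths of $\mathit{TS}$. So **D2w** and **V** carry over.

For **D1′**, let $b$ be moved over $a_1,\dots,a_m$. If $b$ is invisible, then $L(s_i)=L(s_i')$ for all $i$. The automaton can therefore make the same moves along the new path, and the transitions $s_i\xrightarrow{b}s_i'$ lift to the product. If $b$ is visible, the $a_i$ are invisible. The automaton then moves only on $b$, and it reads $L(s)=L(s_m)$ in either order.

Next, consider an infinite path with infinitely many visible transitions. The word that $A$ reads along it arises from its trace by deleting repetitions. So $A$ accepts this word exactly when it accepts the trace. This shows that (2) implies (1).

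Assume (1), and let $t$ occur infinitely often in the accepted path. An accepting run lifts the path to the product for $\mathit{Vis}\cup\{t\}$. By Lemma 3.6, the reduced product has an initial path with the same observation. This path takes infinitely many visible transitions into $S\times F$. Since the reduced product is finite, one of them is taken twice and so lies on a cycle. ∎

The stubborn sets may depend on the automaton state. The reduced products can be explored separately, so only one of them has to be stored at a time.

## 5. The Dining Philosophers

We now show that dropping **L** can turn an exponential state space into a polynomial one.

The LSTS $\mathit{DP}_n$, for $n\ge3$, has philosophers $1,\dots,n$ in a ring, with indices taken modulo $n$. A state is a vector $x\in\{0,1,2\}^n$. Philosopher $i$ thinks if $x_i=0$, holds only the left fork if $x_i=1$, and eats if $x_i=2$. Initially all philosophers think. Each has three actions:

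- $\ell_i$ changes $x_i$ from $0$ to $1$, provided that $x_{i-1}\ne2$;
- $e_i$ changes $x_i$ from $1$ to $2$, provided that $x_{i+1}=0$;
- $d_i$ changes $x_i$ from $2$ to $0$.

In reachable states, $x_i=2$ implies $x_{i+1}=0$. We observe one philosopher: the label of $x$ records $x_n$, and $\mathit{Vis}=\{\ell_n,e_n,d_n\}$.

### 5.1. With the Cycle Condition

The next bound holds for every choice of stubborn sets, whether or not it can be computed efficiently.

**Theorem 5.1.** *Every reduction of $\mathit{DP}_n$ that satisfies **D1**, **D2w** and **L** has at least $2^{\lfloor (n-1)/2\rfloor}$ states.*

*Proof.* We use the following consequence of **D1**.

$(*)$ On any path from $x\in S_r$, the first action that belongs to $r(x)$, if there is one, is enabled in $x$.

A *pattern* is a word $\beta$ of length $m\le n-1$ that is a concatenation of blocks $\mathsf A$ and $\mathsf{CZ}$. A state $x$ *matches* $\beta$ if

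- $x_i=1$ whenever $\beta_i=\mathsf A$, and
- $x_i=0$ whenever $\beta_i=\mathsf Z$ or $m<i\le n$.

In a matching state, only philosophers with $\beta_i=\mathsf C$ can be eating. We call their actions *cycling*. Each of these philosophers has an enabled action, because the left neighbour is not eating and the right neighbour is thinking. Cycling actions preserve matching. Moreover, $\ell_j$ is enabled for all $m<j\le n$.

Let $x\in S_r$ match $\beta$.

*Claim 1. If $\ell_j\in r(x)$ for some $j>m$, then $\ell_{m+1}\in r(x)$.*

Take the least such $j$, and suppose that $j>m+1$. There is a path from $x$ with actions $\ell_{j-1}e_{j-1}d_{j-1}\ell_j$. We have $\ell_{j-1}\notin r(x)$, and $e_{j-1}$ and $d_{j-1}$ are disabled in $x$. By $(*)$, the first action of the path in $r(x)$ is $\ell_j$. Then **D1** gives a path with actions $\ell_j\ell_{j-1}e_{j-1}d_{j-1}$. This is impossible, since $\ell_j$ takes the fork that $e_{j-1}$ needs.

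*Claim 2. The set $r(x)$ contains $\ell_{m+1}$ or an enabled cycling action.*

By **D2w** there is a key action $\kappa$. Let $i$ be its philosopher.

- If $i>m$, then $\kappa=\ell_i$ and Claim 1 applies.
- If $\beta_i=\mathsf C$, then $\kappa$ is an enabled cycling action.
- If $\beta_i=\mathsf A$, then $\kappa=e_i$ and $x_{i+1}=0$. The action $\ell_{i+1}$ is enabled and disables $\kappa$, so it is in $r(x)$. Since $x_{i+1}=0$ and $\mathsf Z$ only follows $\mathsf C$, either $i=m$ or $\beta_{i+1}=\mathsf C$.
- If $\beta_i=\mathsf Z$, then $\kappa=\ell_i$ and philosopher $i-1$ is not eating. That philosopher can start eating by one or two cycling actions, which disables $\kappa$. So one of these actions is in $r(x)$, and by $(*)$ the first such action is enabled in $x$.

*Claim 3. Some state $y\in S_r$ matches $\beta$ and satisfies $\ell_{m+1}\in r(y)$.*

Otherwise, Claim 2 lets us follow cycling actions in $\mathit{TS}_r$ for ever, starting from $x$. This yields a cycle of matching states. By **L**, one of them has $\ell_n$ in its stubborn set. By Claim 1 it also has $\ell_{m+1}$, a contradiction.

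The initial state matches the empty pattern. Suppose that a state of $S_r$ matches $\beta$. The same state matches $\beta\mathsf{CZ}$, and by Claim 3 some state of $S_r$ matches $\beta\mathsf A$, as long as these words have length at most $n-1$. By induction, every pattern is matched in $S_r$.

Finally, consider the patterns in $\{\mathsf{AA},\mathsf{CZ}\}^{\lfloor (n-1)/2\rfloor}$. No state matches two of them, because the second position of a pair holds $1$ for $\mathsf{AA}$ and $0$ for $\mathsf{CZ}$. ∎

The proof applies **L** only to cycles along which $\ell_n$ stays enabled. Ample sets satisfy **D1** and **D2w**, so the bound also covers ample sets with the cycle condition of [CGP99].

### 5.2. Without the Cycle Condition

**Theorem 5.2.** *Fix $k$. If all visible actions belong to a set $P$ of at most $k$ philosophers, then $\mathit{DP}_n$ has a safety reduction with $O(n^{k+2})$ states. Consequently, Theorem 4.2 yields a stutter-trace equivalent reduced LSTS of $\mathit{DP}_n$ with $O(n^5)$ states.*

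*Proof.* An index $i$ is a *front* of $x$ if $x_i\ne0$ and $x_{i+1}=0$. A front $i$ is *free* if $i\notin P$, and in addition $x_i=2$ or $i+1\notin P$.

If $x$ has no free front, let $r(x)=\mathit{Act}$. Otherwise, let $i$ be the least free front and put
$$r(x)=\{d_i\}\ \text{ if } x_i=2,\qquad r(x)=\{e_i,\ell_{i+1}\}\ \text{ if } x_i=1 .$$
These two sets consist of enabled, invisible actions, so **V** holds.

For $\{d_i\}$, a path outside the set cannot move philosopher $i$, so $d_i$ stays enabled. Changing $x_i$ from $2$ to $0$ falsifies no guard of another philosopher.

For $\{e_i,\ell_{i+1}\}$, a path outside the set cannot move $i$ or $i+1$, so both actions stay enabled. The other philosophers test these two components only through the guards $x_i=0$ and $x_{i+1}\ne2$. Neither action changes the truth of these guards.

In both cases, each action of the set is key and commutes with every step of an outside path. This gives **D1′** and **D2w**. For **S**, take the number of thinkers plus twice the number of eaters. Both $d_i$ and $\ell_{i+1}$ decrease this quantity.

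It remains to count the states. A move of philosopher $j$ affects only whether $j-1$ and $j$ are fronts or free fronts, and at most one of the two is a front afterwards. So a state without free fronts has only successors with at most one. If $i$ is the only free front, then $r$ moves a philosopher $j\in\{i,i+1\}$. Then $i\in\{j-1,j\}$, and again the successor has at most one free front. By induction, every state of $S_r$ has at most one free front.

Every other front is $p-1$ or $p$ for some $p\in P$, and these two cannot both be fronts. So there are at most $k+1$ fronts in all.

Except in the state $(1,\dots,1)$, the non-zero components form arcs of the ring. Each arc ends in a front, and only fronts can be eating. A state is therefore determined by the following data:

- the non-free fronts and their values, for which there are at most $5^k$ possibilities;
- the free front, if any, and its value, for which there are at most $2n+1$ possibilities;
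- the starting points of at most $k+1$ arcs.

This gives $O(n^{k+2})$ states. For the last claim, the actions of $\mathit{Vis}\cup\{t\}$ belong to at most two philosophers, and there are $3n$ choices of $t$. ∎

In the same way, observing $k$ philosophers gives a stutter-trace equivalent reduced LSTS with $O(n^{k+4})$ states.

## 6. The Additional Action Is Necessary

One may ask whether liveness can be checked at a cost polynomial in the size of a safety reduction for $\mathit{Vis}$ itself. We show that it cannot, using one family of Petri nets.

### 6.1. A Family of Petri Nets

Let $\varphi=C_1\wedge\dots\wedge C_m$ be a CNF formula over $v_1,\dots,v_n$, and let $k\ge1$. We write $|\varphi|$ for the number of variables plus the number of literal occurrences.

The net $N(\varphi,k)$ has a control token that passes through $n+m$ stages. The *options* of stage $i\le n$ are the literals $v_i$ and $\neg v_i$. The options of stage $n+j$ are the literals of $C_j$.

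The table lists the transitions, where $\lambda$ ranges over the options of stage $i$ in the first three rows, and $1\le j\le k$. The places are those that occur in the table. Initially, $c_0$, $\mathit{quiet}$ and each $\mathit{on}_j$ hold one token.

| Transition | Consumes | Produces |
|---|---|---|
| $\mathit{pick}_{i,\lambda}$ for $i\le n$ | $c_{i-1}$ | $c_{i,\lambda},\ T_\lambda,\ R_{\neg\lambda}$ |
| $\mathit{pick}_{i,\lambda}$ for $i>n$ | $c_{i-1},\ T_\lambda$ | $c_{i,\lambda},\ T_\lambda$ |
| $\mathit{next}_{i,\lambda}$ | $c_{i,\lambda}$ | $c_i$ |
| $t_j$ | $\mathit{on}_j$ | $\mathit{on}_j$ |
| $\mathit{kill}_j$ | $\mathit{on}_j$ | $\mathit{off}$ |
| $\mathit{repair}_\lambda$ for each literal $\lambda$ | $R_\lambda,\ \mathit{off}$ | $T_\lambda,\ \mathit{off}$ |
| $\mathit{alarm}$ | $\mathit{quiet},\ \mathit{off}$ | $\mathit{ring},\ \mathit{off}$ |

We identify the net with its LSTS of reachable markings. For $k=1$, no place ever holds more than one token.

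There are four propositions. The propositions $\mathsf{pos}$ and $\mathsf{neg}$ hold when the control token is on a place $c_{i,\lambda}$ with $\lambda$ positive or negative, respectively. The propositions $\mathsf{done}$ and $\mathsf{ring}$ hold when $c_{n+m}$ and $\mathit{ring}$ are marked, respectively. The set $\mathit{Vis}$ consists of the $\mathit{pick}$ and $\mathit{next}$ transitions and $\mathit{alarm}$.

The first $n$ stages choose an assignment, and the remaining stages check the clauses. After a $\mathit{kill}$, false literals can be repaired, which erases the assignment. Without a $\mathit{kill}$, no repair is possible. Hence:

$(\dagger)$ The initial paths without a $\mathit{kill}$ that reach $\mathsf{done}$ are exactly those that pick a satisfying assignment and then a true literal of each clause. Every path without a $\mathit{kill}$ can be continued by $(t_1\cdots t_k)^\omega$.

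**Lemma 6.1.** *For every set $X$ of fewer than $k$ transitions, $N(\varphi,k)$ has a safety reduction for $\mathit{Vis}\cup X$ with $O(2^k|\varphi|)$ states. For fixed $k$, it can be constructed in polynomial time.*

*Proof.* Call $j$ *hidden* if neither $t_j$ nor $\mathit{kill}_j$ is in $X$. At least one $j$ is hidden. Define $r(s)$ by the first rule that applies.

1. If $\mathit{on}_j$ is marked for a hidden $j$, take $\{t_j,\mathit{kill}_j\}$ for the least such $j$.
2. If some $\mathit{repair}_\lambda\notin X$ is enabled, take $\{\mathit{repair}_\lambda\}$ for the first such $\lambda$.
3. Otherwise, take $\mathit{Act}$.

In rules 1 and 2, the chosen transitions are enabled and invisible. No outside transition consumes from $\mathit{on}_j$ or $R_\lambda$, respectively, and the number of tokens on $\mathit{off}$ never decreases. So the chosen transitions are key. They decrease the token count only on a place that outside transitions do not need, so they commute with every step of an outside path. This gives **D1′**, **D2w** and **V**. For **S**, count the tokens on the places $\mathit{on}_j$ and $R_\lambda$.

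The reduction first kills all hidden $j$, which takes at most $k$ states. From then on $\mathit{off}$ is marked. A token on $R_\lambda$ with $\mathit{repair}_\lambda\notin X$ is removed immediately after the $\mathit{pick}$ that created it. Also, $T_\lambda$ is marked exactly when the variable of $\lambda$ has been assigned and $R_\lambda$ is empty.

A marking in this second phase is therefore determined by:

- the position of the control token;
- whether such an immediate repair is pending;
- whether $\mathit{alarm}$ has occurred;
- at most $|X|$ bits for the non-hidden places $\mathit{on}_j$ and the places $R_\lambda$ with $\mathit{repair}_\lambda\in X$.

This gives the bound, and the rules can be evaluated in polynomial time. ∎

### 6.2. Liveness

**Theorem 6.2.**

1. *There are 1-safe Petri nets of size $O(n)$ that have a safety reduction for $\mathit{Vis}$ with $O(n)$ states, while every stutter-trace equivalent LSTS has at least $2^n$ states.*
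2. *Given a 1-safe Petri net and the reduced LSTS of a safety reduction for $\mathit{Vis}$, it is coNP-hard to decide whether the net satisfies $\Diamond\mathsf{done}\Rightarrow\Diamond\mathsf{ring}$.*

*Proof.* Take $k=1$ and $X=\emptyset$ in Lemma 6.1. After $\mathit{kill}_1$, only finitely many transitions can occur, and $\mathit{alarm}$ stays enabled until it occurs. So a complete initial path on which $\mathsf{ring}$ never holds contains no $\mathit{kill}$. By $(\dagger)$, the formula in (2) is violated exactly when $\varphi$ is satisfiable. This proves (2).

For (1), take $\varphi=\bigwedge_{i\le n}(v_i\vee\neg v_i)$. For $z\in\{\mathsf{pos},\mathsf{neg}\}^n$, put $\tau(z)=\emptyset\{z_1\}\emptyset\{z_2\}\cdots\emptyset\{z_n\}$. By the above and $(\dagger)$, the word $\tau(z)\tau(z')\{\mathsf{done}\}$ is the no-stutter trace of a complete initial path exactly when $z=z'$.

In a stutter-trace equivalent LSTS, choose such a path for each $z$. Let $s_z$ be the state at which its second copy of $\tau(z)$ begins. If $s_z=s_{z'}$, joining the two paths at this state gives a complete initial path with no-stutter trace $\tau(z)\tau(z')\{\mathsf{done}\}$. Hence $z=z'$, and the $2^n$ states $s_z$ are distinct. ∎

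Part (1) is not restricted to subgraphs of the original LSTS, and part (2) is not restricted to algorithms based on POR.

### 6.3. Fairness

Since our proofs preserve observations, they also accommodate fairness.

Suppose first that only those paths count on which each of $t_1,\dots,t_k$ occurs infinitely often. By Lemma 3.6, a single safety reduction for $\mathit{Vis}\cup\{t_1,\dots,t_k\}$ preserves these paths up to stuttering.

For weak or strong fairness towards an action $f$, add a proposition that states that $f$ is enabled. Make $f$ visible, along with all actions that can change this proposition. The paths matched in Theorem 4.2 have equal observations, so they are both fair or both unfair.

The next theorem shows that these costs are necessary in the worst case.

**Theorem 6.3.** *Fix $k\ge1$. Suppose that a Petri net is given together with the reduced LSTS of a safety reduction for $\mathit{Vis}\cup X$, for every set $X$ of fewer than $k$ transitions.*

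1. *It is NP-hard to decide whether some initial path reaches $\mathsf{done}$ and contains each of $k$ given transitions infinitely often.*
2. *It is coNP-hard to decide $\Diamond\mathsf{done}\Rightarrow\Diamond\mathsf{ring}$ under weak fairness towards a single transition.*

*Proof.* By Lemma 6.1, this input can be computed for $N(\varphi,k)$ in polynomial time.

A path on which all of $t_1,\dots,t_k$ recur contains no $\mathit{kill}$. So (1) follows from $(\dagger)$.

For (2), assume weak fairness towards $\mathit{alarm}$. After any $\mathit{kill}$, this transition stays enabled until it occurs. So a fair complete path without $\mathsf{ring}$ contains no $\mathit{kill}$. Conversely, a path without a $\mathit{kill}$ never enables $\mathit{alarm}$ and is fair. By $(\dagger)$, the formula is violated by a fair path exactly when $\varphi$ is satisfiable. ∎

Thus, unless P = NP, $k$ recurring actions cost exactly $k$ additional visible actions, and no fixed number suffices for weak fairness.

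## 7. Related Work

The cycle condition goes back to Valmari [Val92] and Peled [Pel93]. We use the formulation of Neele, Valmari and Willemse [NVW21], including their condition **D1′**, which is what makes Lemma 3.3 true. Shifts and insertions are the standard proof technique of that theory.

Valmari's pessimism about replacing **L** [Val15] rests on a counter-example in [Val98]. Our results do not contradict such examples. A single safety reduction does fail, as Example 4.1 shows, and by Theorem 6.2 it cannot always be repaired cheaply.

Evangelista and Pajault [EP10] and Duret-Lutz et al. [DKPR16] improve the choice of the states in which the cycle condition is enforced. Bošnački, Leue and Lluch Lafuente [BLL09] give provisos for general search orders. Theorem 5.1 shows that no such choice can avoid exponential growth on the dining philosophers, as long as the result satisfies **L**. The two kinds of small stubborn set in Theorem 5.2 are the ones familiar from deadlock detection on this example [Val98].

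The closest earlier idea is the static POR of Kurshan et al. [KLM+98]. They choose *sticky* transitions that meet every cycle and treat all of them as visible at once, which enforces the cycle condition. We make such actions visible in separate reductions and use **S** instead. By Theorems 5.1 and 5.2, this difference can be exponential.

It is classical that the finite traces of a finite system determine its infinite traces; see, for example, [Val13]. Infinite visible behaviour and divergence are also treated separately in the unfolding approach to LTL [EH08].

Valmari [Val17] gives further stubborn set methods for process algebras, including one for divergence traces. Valmari and Vogler [VV21] freeze the actions of invisible cycles while preserving fair testing equivalence. These methods also address weaknesses of the classical provisos, and Theorem 5.1 makes no claim about them. We know of no earlier bound on the cost of LTL$_{-X}$ in terms of safety reductions.

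Letting the automaton move only on visible actions, as in Section 4.3, follows Valmari's testers [Val93]. Siegel [Sie19] repairs on-the-fly POR by a normal form for automata, and keeps the cycle condition. Brim et al. [BČMŠ07] study how reductions interact with classes of fair behaviour.

Herbreteau et al. [HLPW24] prove that a reduction of nearly minimal size cannot be found efficiently unless P = NP. Section 6 concerns a different obstacle: a small reduction is given, and the hardness lies in passing from safety to liveness.

## 8. Conclusion

We have shown that stubborn sets preserve LTL$_{-X}$ without the cycle condition. Safety reductions suffice, with one additional visible action at a time, and this number is optimal. The resulting conditions include the classical ones. On the dining philosophers they allow a polynomial state space, which the classical conditions do not.

Our upper bounds concern what the conditions permit. We have not implemented the method, and in practice its gain will depend on the heuristics that choose the stubborn sets and on the number of reductions that must be built. Finding good heuristics for both is a natural next step.
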